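\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}

\title{Tverberg plus constraints, minus cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blagojevi\'c, Frick \& Ziegler (2014) showed that for a prime power $r$, all faces of a Tverberg $r$-partition can be forced into an intersection of ``unavoidable'' subcomplexes, at a cost of $r-1$ vertices per subcomplex. Their proof quotes the topological Tverberg theorem for prime powers, and so rests on equivariant cohomology or on characteristic classes.

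We give a short proof from scratch that needs only simplicial chains and linear algebra. The field with $r$ elements serves both as the symmetry group and as the field of coefficients. The proof includes the topological Tverberg theorem itself. It also makes the weak colored Tverberg theorem and the sharpened generalized van Kampen--Flores theorem elementary.
\end{abstract}

\section{Introduction}

Tverberg's theorem \cite{Tve} says that an affine map from a simplex of dimension $(r-1)(d+1)$ to $\IR^d$ identifies points from $r$ pairwise disjoint faces. For a prime power $r$ the same holds for continuous maps, by the ``topological Tverberg theorem'' of B\'ar\'any, Shlosman \& Sz\H{u}cs \cite{BSS} and \"Ozaydin \cite{Oza}. The main theorem of Blagojevi\'c, Frick \& Ziegler \cite[Theorem~4.3]{BFZ} adds control over the faces: With $c(r-1)$ more vertices, all of them can be found in the intersection of $c$ given ``Tverberg unavoidable'' subcomplexes.

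In \cite{BFZ} this is deduced in a few lines from the topological Tverberg theorem. The converse deduction is just as short, so the whole difficulty lies in the quoted result. Its known proofs pass through the cohomology of the group $(\mathbb{Z}/p)^n$, where $r=p^n$; see Section~\ref{sec:history}.

Here we give a complete proof in which that machinery is replaced by two short lemmas. The obstacle to an elementary proof has been that $(\mathbb{Z}/p)^n$ does not act freely on the usual test sphere. However, once chains have coefficients in the field with $r$ elements, there is an explicit operator $D$ that behaves exactly like $T-1$ for the generator $T$ of a \emph{free} action of $\mathbb{Z}/p$. This is verified by computing one commutator; see Section~\ref{sec:operator}. The classical induction behind Tucker's lemma then works for all prime powers; see Section~\ref{sec:tucker}. Labeling the vertices of a fine triangulation gives the theorem in full; see Section~\ref{sec:main}. Its principal applications are derived in Section~\ref{sec:applications}.

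We quote no theorem of Tverberg or Borsuk--Ulam type, and we use no homology or cohomology groups, connectivity estimates, degrees, or general position arguments. Primes and higher prime powers, odd or even, are treated by the same argument. The statements we prove are known, and we keep the device of \cite{BFZ} that encodes a subcomplex by a distance function. What is simplified is the proof underneath it.

\section{A brief history of the proofs}\label{sec:history}

Write $\Delta_N\subset\IR^{N+1}$ for the standard $N$-simplex. A \emph{Tverberg $r$-partition} for $f\colon\Delta_N\to\IR^d$ is a family of $r$ pairwise disjoint faces of $\Delta_N$ whose images have a common point.
\begin{quote}
\textsc{Topological Tverberg theorem.} \emph{If $r$ is a prime power and $N\ge(r-1)(d+1)$, then every continuous map $\Delta_N\to\IR^d$ has a Tverberg $r$-partition.}
\end{quote}
A counterexample would give an equivariant map from a highly connected complex to a sphere; see Matou\v{s}ek \cite{Mat}. For prime $r$, the case settled in 1981 \cite{BSS}, the cyclic group acts freely on this sphere, and one may appeal to \cite{Dol}:
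\begin{quote}
\textsc{Dold's theorem.} \emph{For a nontrivial finite group $G$, there is no equivariant map from an $(N-1)$-connected $G$-complex to a free $G$-complex of dimension less than $N$.}
\end{quote}
This has elementary proofs on the level of chains. Several of them alternate between the operators $T-1$ and $1+T+\dots+T^{p-1}$ of Smith theory; see Walker \cite{Wal} and Wu \& Yang \cite[Lemma~3.1]{WY} for $p=2$, and Hanke, Sanyal, Schultz \& Ziegler \cite{HSSZ}, who build on work of Fan and Meunier, for cyclic groups. Ziegler \cite{Zie} and Pramanik \cite{Pra} argue with Lefschetz numbers instead. All of these arguments concern free actions.

What happens for $r=p^n$ with $n\ge2$? The group $(\mathbb{Z}/p)^n$ still has no fixed point on the sphere, but the action is no longer free. \"Ozaydin \cite{Oza} in 1987 and Volovikov \cite{Vol} in 1996 handled this with equivariant cohomology. The account by Blagojevi\'c \& Ziegler \cite{BZ} compares Serre spectral sequences and uses the localization theorem. The streamlined one by Skopenkov \cite[Section~2.3]{Sko} quotes the required result on equivariant cohomology. A second route, due to Sarkaria \cite{Sar00} and worked out in detail by de Longueville \cite{dL}, shows that a characteristic class does not vanish. Current work continues to import the resulting Borsuk--Ulam theorem; see for example \cite[Theorem~4]{Sob26}. The corresponding labeling statements were studied by de Longueville \& \v{Z}ivaljevi\'c \cite{dLZ}, who obtain them from such Borsuk--Ulam theorems.

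Can the elementary argument be saved? The tool for this comes from modular representation theory. In that language $1+D$ generates a \emph{shifted cyclic subgroup} in the sense of Dade \cite{Dad} and Carlson \cite{Car}, and Lemma~\ref{lem:operator} is a standard fact about rank varieties, for which we give a direct proof. Adem \cite{Ade} used shifted subgroups in 1988 to extend results on free actions to arbitrary ones. His paper and \cite{HSSZ} are the closest precursors of our argument. To our knowledge, the two ideas have not been combined before to prove a Tverberg type theorem.

\section{An operator on simplicial chains}\label{sec:operator}

From now on $r=p^n$ with $p$ prime and $n\ge1$. Let $\IF$ be the field with $r$ elements, and fix a basis $e_1,\dots,e_n$ of $\IF$ over its prime field $\IF_p$.

\begin{definition}[$\IF$-complexes]
An \emph{$\IF$-complex} is a finite simplicial complex with a simplicial action of the additive group of $\IF$. It is \emph{fixed point free} if no nonempty face is mapped to itself by all elements of $\IF$.
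\end{definition}

For an $\IF$-complex $Y$ and $i\ge0$, let $C_i(Y)$ be the vector space of oriented simplicial $i$-chains with coefficients in $\IF$. Each $a\in\IF$ moves the oriented faces, and thus induces an $\IF$-linear operator $T_a$ on $C_i(Y)$, with $T_aT_b=T_{a+b}$. Put
\[
   D:=\sum_{s=1}^n e_s\,(T_{e_s}-1).
\]
This operator commutes with the boundary operator $\partial$ and with all equivariant $\IF$-linear chain maps. For every $0$-chain $y$, the coefficients of $Dy$ sum to zero. Taking $p$-th powers is additive on commuting operators in characteristic $p$, and $T_a^p=1$, so
\[
   D^p=0 .
\]

\begin{lemma}[Key lemma \#1]\label{lem:operator}
If $Y$ is a fixed point free $\IF$-complex, then on every $C_i(Y)$
\[
   \ker D=\im D^{p-1}\qquad\text{and}\qquad \ker D^{p-1}=\im D .
\]
\end{lemma}

\begin{proof}
The space $C_i(Y)$ is a direct sum of invariant subspaces, one for each orbit of faces, so we may work in the span $V$ of the orbit of a single face $\sigma$. The elements that map $\sigma$ to itself form a proper subgroup of $\IF$. Choose a nonzero $\IF_p$-linear map $\chi\colon\IF\to\IF_p$ that vanishes on this subgroup. Let $M\colon V\to V$ be the diagonal operator that multiplies the face $b\cdot\sigma$, in either orientation, by $-\chi(b)$; it is well defined by the choice of $\chi$. Then $T_aM-MT_a=\chi(a)T_a$, and hence
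\[
   U:=DM-MD=\sum_{s=1}^n \chi(e_s)e_s\,T_{e_s},
   \qquad
   U^p=\Big(\sum_{s=1}^n\chi(e_s)e_s\Big)^{p}\cdot 1 .
\]
The last sum is nonzero, because the $e_s$ are linearly independent over $\IF_p$. So $U$ is invertible. As $U$ commutes with $D$, the operator $E:=MU^{-1}$ satisfies
\[
   DE-ED=1 .
\]
Thus $D$ differentiates powers of $E$: If $Dy=0$, then $DE^jy=jE^{j-1}y$ by induction on $j\ge1$, and therefore $D^{p-1}E^{p-1}y=(p-1)!\,y$. Since $(p-1)!\ne0$ in $\IF$, this shows $\ker D\subseteq\im D^{p-1}$, and $D^p=0$ gives equality. Finally, $\im D\subseteq\ker D^{p-1}$, and by the first equality both spaces have dimension $\dim V-\dim\ker D$.
\end{proof}

\begin{example}
Let $r=4$, with basis $1,\omega$, so that $D=(T_1-1)+\omega(T_\omega-1)$. On an orbit of two faces $\sigma,\sigma'$ we have $D\sigma=D\sigma'=\lambda(\sigma+\sigma')$. Here $\lambda$ is $1$, $\omega$, or $1+\omega$, according to whether $T_1$ only, $T_\omega$ only, or both exchange the two faces. In each case $\lambda\neq0$, so $\ker D=\im D$. With coefficients $\alpha,\beta\in\IF_2$ in place of $1,\omega$, one of the three values $\alpha$, $\beta$, $\alpha+\beta$ would vanish. This is why we enlarge the field of coefficients.
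\end{example}

\section{A Tucker lemma for prime powers}\label{sec:tucker}

Let $X_N$ be the complex with vertex set $\{0,\dots,N\}\times\IF$ whose faces are the sets of vertices with distinct first coordinates. It is an $\IF$-complex via $b\cdot(i,a)=(i,a+b)$.

We need three basic facts about chains; see Munkres \cite{Mun}. Call a chain $\gamma$ a \emph{cycle} if $\partial\gamma=0$ or, in dimension $0$, if its coefficients sum to zero. First, the cone $v*\gamma$ over a cycle $\gamma$ has boundary $\gamma$. Second, a simplicial map $\ell$ induces a chain map $\ell_\#$. Third, barycentric subdivision induces a chain map, given by $\sd v=v$ on vertices and by $\sd\sigma=\hat\sigma*\sd\partial\sigma$ on higher faces, where $\hat\sigma$ is the barycenter of $\sigma$. By this formula $\sd$ is equivariant.

The chains $\gamma_i$ in the next proof are the ``generalized spheres'' of \cite{HSSZ}, with $D$ and $D^{p-1}$ in place of the two Smith operators.

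\begin{lemma}[Key lemma \#2]\label{lem:tucker}
Let $\ell$ be an equivariant simplicial map from an iterated barycentric subdivision of $X_N$ to a fixed point free $\IF$-complex $Y$. Then $\dim Y\ge N$.
\end{lemma}

\begin{proof}
Put $D_i:=D$ for odd $i$ and $D_i:=D^{p-1}$ for even $i$. Define $\gamma_i\in C_i(X_N)$ by starting with the vertex $\gamma_0:=(0,0)$ and taking cones,
\[
   \gamma_i:=(i,0)*D_i\gamma_{i-1}\qquad(1\le i\le N).
\]
These cones lie in $X_N$, since $D_i\gamma_{i-1}$ involves only vertices with first coordinate less than $i$. By induction $D_i\gamma_{i-1}$ is a cycle, and so $\partial\gamma_i=D_i\gamma_{i-1}$. Indeed, $D\gamma_0$ has coefficient sum zero, and $\partial D_i\gamma_{i-1}=D_iD_{i-1}\gamma_{i-2}=D^p\gamma_{i-2}=0$ for $i\ge2$.

Subdividing the $\gamma_i$ and applying $\ell_\#$, we get chains $y_i\in C_i(Y)$ such that $y_0$ is a vertex and
\[
   \partial y_i=D_iy_{i-1}\qquad(1\le i\le N).
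\]
We claim that $y_i\notin\im D_i+\im\partial$ for $0\le i\le N$. This holds for $i=0$, as all $0$-chains in $\im D_0+\im\partial$ have coefficient sum zero. If $y_i=D_iu+\partial w$ for some $i\ge1$, then taking boundaries gives $D_i(y_{i-1}-\partial u)=0$. By Lemma~\ref{lem:operator} we get $y_{i-1}-\partial u\in\im D_{i-1}$, which contradicts the claim for $i-1$.

In particular $y_N\ne0$, so $Y$ has a face of dimension $N$.
\end{proof}

\section{Tverberg partitions in unavoidable subcomplexes}\label{sec:main}

\begin{definition}[Tverberg unavoidable \cite{BFZ}]
Given $r$ and $f\colon\Delta_N\to\IR^d$, a subcomplex of $\Delta_N$ is \emph{Tverberg unavoidable for $f$} if it contains at least one face from each Tverberg $r$-partition for $f$.
\end{definition}

We now prove the main theorem. We allow $c=0$, which is the topological Tverberg theorem. The configuration space and the test functions are the usual ones \cite[Chapter~6]{Mat}. The distance functions are those of \cite{BFZ}; for skeleta this idea appears already in Gromov \cite[2.9.c]{Gro}.

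\begin{theorem}[Tverberg plus constraints: Blagojevi\'c, Frick \& Ziegler \cite{BFZ}]\label{thm:main}
Let $r\ge2$ be a prime power, $d\ge1$, $c\ge0$, and $N\ge(r-1)(d+1+c)$. Suppose that the subcomplexes $\Sigma_1,\dots,\Sigma_c\subseteq\Delta_N$ are Tverberg unavoidable for the continuous map $f\colon\Delta_N\to\IR^d$. Then $f$ has a Tverberg $r$-partition all of whose faces belong to each of $\Sigma_1,\dots,\Sigma_c$.
\end{theorem}

\begin{proof}
Put $m:=d+1+c$. Let $h_1,\dots,h_m\colon\Delta_N\to\IR$ be the constant function $h_1=1$, the $d$ coordinates of $f$, and the $c$ functions $\dist(\,\cdot\,,\Sigma_i)$. Extend them to the orthant $\IR_{\ge0}^{N+1}$ by $h_t(\lambda x):=\lambda h_t(x)$ for $\lambda\ge0$ and $x\in\Delta_N$. The extensions are continuous, as the $h_t$ are bounded on $\Delta_N$.

In barycentric coordinates, a point of $X_N$ is a family $z=(z_a)_{a\in\IF}$ of vectors in $\IR^{N+1}_{\ge0}$ with pairwise disjoint supports and total coordinate sum $1$. The action is $(b\cdot z)_{a+b}=z_a$, and it is free because the supports are disjoint. For $1\le t\le m$ and $a\in\IF$ define the real function
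\[
   g_{t,a}(z):=h_t(z_a)-\frac1r\sum_{b\in\IF}h_t(z_b).
\]
Then $\sum_a g_{t,a}=0$ for every $t$, and $g_{t,a+b}(b\cdot z)=g_{t,a}(z)$.

Suppose that these functions have no common zero. Then their maximum is positive everywhere on $X_N$, so by compactness it is at least some $\varepsilon>0$. Subdivide $X_N$ barycentrically until each $g_{t,a}$ varies by less than $\varepsilon$ on each simplex. Give every vertex $v$ a label $\ell(v)=(t,a)$ with $g_{t,a}(v)\ge\varepsilon$, by choosing a label for one vertex $v$ in each orbit and setting $\ell(b\cdot v):=(t,a+b)$.

If a label $(t,a)$ occurs on a simplex, then $g_{t,a}>0$ on all of that simplex. Since $\sum_ag_{t,a}=0$, no simplex carries a whole row $\{t\}\times\IF$ of labels. So $\ell$ is an equivariant simplicial map to the complex $Y$ of all subsets of $\{1,\dots,m\}\times\IF$ that contain no whole row. An invariant set of labels is a union of rows, so $Y$ is fixed point free. But $\dim Y=m(r-1)-1<N$, contrary to Lemma~\ref{lem:tucker}.

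Hence there is a point $z\in X_N$ at which each $h_t(z_a)$ is independent of $a$. For $t=1$ this says that every $z_a$ has coordinate sum $1/r$. Thus the $r$ points $x_a:=rz_a$ lie in $\Delta_N$, and each $h_t(x_a)$ is independent of $a$. Let $\sigma_a$ be the face that has $x_a$ in its relative interior. These faces are pairwise disjoint and the points $f(x_a)$ coincide, so we have a Tverberg $r$-partition. Each $\Sigma_i$ contains one of its faces, so the common value of the distances $\dist(x_a,\Sigma_i)$ is zero. Therefore the subcomplex $\Sigma_i$ contains every $x_a$, and with it every $\sigma_a$.
\end{proof}

\begin{remark}
The hypothesis on $r$ is used only for the existence of the field $\IF$, and the possible stabilizers of faces are dealt with entirely in Lemma~\ref{lem:operator}. For $r=p$ and $e_1=1$ we have $D=T_1-1$, and Lemma~\ref{lem:tucker} reduces to the classical argument for free actions.
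\end{remark}

\section{Colors, dimensions, and barycentric coordinates}\label{sec:applications}

For completeness we derive the three principal topological applications. The reductions are those of \cite[Sections~5, 6 and~8]{BFZ}; together with the preceding sections they give self-contained proofs. Throughout, $r\ge2$ is a prime power, $d\ge1$, and $f\colon\Delta_N\to\IR^d$ is continuous. If the vertices of $\Delta_N$ are colored, a face is \emph{rainbow} if its vertices have distinct colors.

\begin{corollary}[Weak colored Tverberg \cite{BFZ}]
Let $N\ge(r-1)(d+1+c)$, and let the vertices of $\Delta_N$ be colored with $c$ colors, each used at most $2r-1$ times. Then $f$ has a Tverberg $r$-partition into rainbow faces.
\end{corollary}

\begin{proof}
Among $r$ disjoint faces, one has at most one vertex of color $i$. So the subcomplex $\Sigma_i$ of all faces with this property is Tverberg unavoidable, and Theorem~\ref{thm:main} applies.
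\end{proof}

The case of $d+1$ color classes of size $2r-1$ is the theorem of \v{Z}ivaljevi\'c \& Vre\'cica \cite{ZV}. The next result sharpens theorems of Sarkaria \cite{Sar91} and Volovikov \cite{VolKF}. Faces $\sigma_1,\dots,\sigma_r$ are \emph{$j$-wise disjoint} if no vertex lies in $j$ of them.

\begin{corollary}[Generalized van Kampen--Flores, sharpened \cite{BFZ}]
Let $j$ and $k$ be integers with $2\le j\le r$, $k\ge\frac{r-1}{r}d$, and $N+1>\frac{r-1}{j-1}(d+2)$. Then $\Delta_N$ has $j$-wise disjoint faces $\sigma_1,\dots,\sigma_r$ of dimension at most $k$ whose images under $f$ have a common point.
\end{corollary}

\begin{proof}
Put $N':=(r-1)(d+2)$. Since $N'+1\le(j-1)(N+1)$, there is a simplicial map $\pi\colon\Delta_{N'}\to\Delta_N$ that sends at most $j-1$ vertices to each vertex. Any $r$ disjoint faces of dimension greater than $k$ would need at least $r(k+2)\ge N'+2$ vertices. So the $k$-skeleton of $\Delta_{N'}$ is Tverberg unavoidable for $f\circ\pi$, and by Theorem~\ref{thm:main} with $c=1$ it contains a Tverberg $r$-partition. The images of its faces under $\pi$ are as required.
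\end{proof}

The last application is the topological version of a theorem of Sober\'on \cite{Sob15}.

\begin{corollary}[Equal barycentric coordinates \cite{BFZ}]
Let the vertices of $\Delta_N$ be partitioned into color classes $S_0,\dots,S_{(r-1)d}$ of size $r$, and let $w_i(x)$ be the sum of the barycentric coordinates of $x$ at the vertices in $S_i$. Then there are $r$ points in pairwise disjoint rainbow faces on which $f$ and all the $w_i$ are constant.
\end{corollary}

\begin{proof}
Here $N=(r-1)(rd+1)$. Apply Theorem~\ref{thm:main} with $c=0$ to the map $(f,w_1,\dots,w_{(r-1)d})$ from $\Delta_N$ to $\IR^{rd}$. This gives $r$ points with disjoint supports on which these functions are constant, and so is $w_0=1-\sum_{i\ge1}w_i$. Hence each $S_i$ meets none or all of the $r$ supports. As $|S_i|=r$, it meets each of them at most once.
\end{proof}

\begin{remark}
The paper \cite{BFZ} also applies its method to two other inputs: Tverberg's affine theorem for arbitrary $r$, and the optimal colored Tverberg theorem. Those variants are separate from Theorem~\ref{thm:main}, and we do not reprove them.
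\end{remark}

\end{document}
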